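\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tpsi}{\tilde{\psi}}

\begin{document}

\title{On the classification of rational solutions\\
of the multicomponent KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all points of the multicomponent Segal--Wilson Grassmannian whose
tau function has finitely many zeros in each of the first times. They are the
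triangular extensions of points coming from simply connected spectral curves.
Polynomial tau functions correspond to connected unions of lines parallel to
the coordinate axes. This replaces a sufficient condition of Tacchella by a
necessary and sufficient one.
\end{abstract}

\section{Introduction}

The \emph{multicomponent KP hierarchy} (mcKP) is a family of commuting Lax
equations for a pseudo-differential operator
\[ L=D+U_1D^{-1}+U_2D^{-2}+\dots \]
with $r\times r$ matrix coefficients. Its independent variables form $r$
sequences $t^{(\alpha)}=(t^{(\alpha)}_k)_{k\ge1}$. We call
$x_\alpha=t^{(\alpha)}_1$ the \emph{first times}, and put
$\partial_\alpha=\partial/\partial x_\alpha$ and
$D=\sum_\alpha\partial_\alpha$. A point $W$ of the Segal--Wilson Grassmannian
$\Gr(r)$ with nonzero tau function $\tau_W$ gives a solution $L=KDK^{-1}$,
where $K=I+K_1D^{-1}+\dots$ \cite{SW,Di}. The symbol of $K$ is the reduced
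Baker function $\tpsi_W$. Its diagonal entries are determined by $\tau_W$; for
instance $(K_1)_{\alpha\alpha}=-\partial_\alpha\log\tau_W$.

For $r=1$ the rational solutions vanishing at infinity are understood through
the work of Krichever \cite{Kr}, Wilson \cite{W93,W98} and Shiota \cite{Sh}.
They come from rational curves with unibranch singularities, and their poles
move as Calogero--Moser particles. Agostini, \c{C}elik and Little \cite{ACL}
showed that, among integral Gorenstein curves, these are the ones with an
algebraic theta divisor. For reducible curves they give only examples.

For $r>1$, Tacchella \cite[Theorem 2]{Ta} found a sufficient condition for
rationality. If $W$ is defined by differential conditions supported at a single
value of the spectral parameter, then $\tau_W$ is a polynomial in the first
times and the diagonal entries of $\tpsi_W$ are rational in them. Kac and van
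de Leur \cite{KL} classified the tau functions that are polynomial in
\emph{all} the times and in all charge sectors; these come from conditions at
$z=0$. The matrix KP hierarchy, in which the $r$ sequences of times are
identified, is related to spin Calogero--Moser systems and to the vector adelic
Grassmannian \cite{Ta,BGK,BN,W09}. We know of no earlier converse to
Tacchella's theorem for the full hierarchy.

The purpose of this paper is to prove necessary and sufficient conditions, for
an arbitrary point of $\Gr(r)$. Every point is a triangular extension of
\emph{irreducible} ones, and its tau function is the product of theirs. For
irreducible $W$ we show that the diagonal entries of $K_1$ are rational in the
first times exactly when $W$ comes from a simply connected projective curve
(Theorem \ref{th:tree}). We assume neither decay at infinity nor the existence
of a spectral curve. The result is deduced from a criterion for rationality in
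a single first time (Theorem \ref{th:one}). We then show that the conclusion of
Tacchella's theorem holds, up to normalisation, exactly when $W$ is defined by
one-point conditions on a connected union of $r$ lines in $\C^r$, one parallel
to each axis (Theorem \ref{th:lines}). The points in \cite[Theorem 2]{Ta}
correspond to concurrent lines, with all conditions at the common point.

The main difficulty is that $\tau_W$ records only the principal minors of the
matrix kernel that describes $W$. In section \ref{sec:2} we introduce this
kernel and the irreducible factors. In section \ref{sec:3} we show that the
minors suffice to detect the stationary flows, and we prepare the scalar case.
Section \ref{sec:4} contains the classification and some examples, and section
\ref{sec:5} comments on Calogero--Moser systems.

\section{Preliminaries}
\label{sec:2}

Let $H=H_+\oplus H_-$ be the space of square integrable row vectors of length
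$r$ on the circle $|z|=R$, split into nonnegative and negative powers of $z$,
with projections $\pi_\pm$. A closed subspace $W$ lies in $\Gr(r)$ if
$\pi_+|_W$ is Fredholm of index zero and $\pi_-|_W$ is compact. It is
\emph{transverse} if $\pi_+|_W$ is invertible.

Let $\cO$ and $\cK$ be the holomorphic and the meromorphic germs at
$z=\infty$. The \emph{order} of a germ is the highest power of $z$ in it. The
elements of finite order form a dense subspace $W^\alg\subset\cK^r$ of $W$. As
in \cite{W09}, we identify $W$ with the closure of $W^\alg$ on any larger
circle. Thus we may enlarge $R$ whenever convenient, and may assume that
$\pi_-|_W$ is Hilbert--Schmidt.

We also regard elements of $\cK^r$ as diagonal matrices. The \emph{stabiliser}
of $W$ is the algebra
\[ A_W=\{P\in\cK^r : W^\alg P\subseteq W^\alg\}. \]
For $R$ large, $P\in A_W$ is equivalent to $WP\subseteq W$. Finally,
$\Gamma_-(r)$ is the group of $\eta\in\cO^r$ with $\eta(\infty)=I$.

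The times range over the Banach space $T=\bigoplus_\alpha T_\alpha$ with norm
$\|t\|=\sum_{\alpha,k}k|t^{(\alpha)}_k|R^k$. They act through
$g_t=\exp\diag(\sum_kt^{(\alpha)}_kz^k)$. For $|z|>R$ we write $[z]_\alpha$ for
the vector $(z^{-k}/k)_{k\ge1}\in T_\alpha$; these vectors span a dense
subspace of $T_\alpha$.

We always assume that some $Wg_t^{-1}$ is transverse, since otherwise
$\tau_W\equiv0$ and there is no Baker function. Replacing $W$ by $Wg_t^{-1}$,
with $t$ finitely supported, translates the times and does not change $A_W$. So
we may move the origin of $T$ to a generic point.

When $Wg_t^{-1}$ is transverse, it is the graph of an operator
$\Omega_t\colon H_+\to H_-$. For transverse $W$ the tau function is
\begin{equation}\label{eq:tau}
\tau(t)=\tau_W(t)=\det(1+B_t\Omega_0),\qquad
B_tf=\pi_+(fg_t^{-1})\,g_t\quad(f\in H_-).
\end{equation}
We use the following standard facts \cite[Sects.~3, 8]{SW}, \cite{Di}. The
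function $\tau$ is entire, and $\tau(t)\ne0$ exactly when $Wg_t^{-1}$ is
transverse. In that case the tau function of $Wg_t^{-1}$ is
$\tau(t+\cdot)/\tau(t)$. Passing to $W\eta$, with $\eta\in\Gamma_-(r)$,
multiplies $\tau$ by the exponential of a linear function and replaces
$\tpsi_W$ by $\tpsi_W\eta$. The minors of $B_t$ are, up to sign, products of
Schur functions of the $t^{(\alpha)}$. Expanding \eqref{eq:tau} in minors, and
applying the Cauchy--Schwarz inequality and Cauchy's identity, we get
\begin{equation}\label{eq:growth}
|\tau(t)|^2\le\det(1+\Omega_0^*\Omega_0)\,
\exp\sum_{\alpha,k}k|t^{(\alpha)}_k|^2R^{2k}\le C\e^{\|t\|^2}.
\end{equation}

For $\tau(t)\neq0$ and $|w|>R$, let $S(t;w,z)$ be the matrix whose rows lie in
$Wg_t^{-1}$ and whose projection to $H_+$ is $I/(w-z)$. Thus
\[ S(t;w,z)=\frac{I}{w-z}+a(t;w,z), \]
where $a$ is the generating function of $\Omega_t$, and
$\tpsi_W=\lim_{w\to\infty}wS$. This is the Cauchy--Baker--Akhiezer kernel (see
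for instance \cite{BK}). The following Fay identities are known; we prove them
to fix the signs.

\begin{lemma}\label{le:fay}
Let $J\subseteq\{1,\dots,r\}$ and
$\mu=\sum_{\beta\in J}([u'_\beta]_\beta-[u_\beta]_\beta)$. Then
\begin{equation}\label{eq:fay}
\frac{\tau(t+\mu)}{\tau(t)}=\prod_{\beta\in J}(u'_\beta-u_\beta)\;
\det\bigl(S_{\beta\delta}(t;u'_\beta,u_\delta)\bigr)_{\beta,\delta\in J}.
\end{equation}
If $\mu=[u']_\beta-[u]_\beta$ and $\alpha,\delta\ne\beta$, then
\begin{equation}\label{eq:shift}
S_{\alpha\delta}(t+\mu;w,z)=S_{\alpha\delta}(t;w,z)-
\frac{S_{\alpha\beta}(t;w,u)\,S_{\beta\delta}(t;u',z)}{S_{\beta\beta}(t;u',u)}.
\end{equation}
If $r=1$ and $\tpsi^*(t,w)=\tau(t+[w])/\tau(t)$, then
\begin{equation}\label{eq:dfay}
\partial_xS+(z-w)S=-\tpsi^*(t,w)\,\tpsi(t,z).
\end{equation}
\end{lemma}

\begin{proof}
For $\beta\in J$, the $\beta$-th entry of $g_\mu$ is
$(1-z/u_\beta)/(1-z/u'_\beta)$. Since $\pi_+(f/(u-z))=f(u)/(u-z)$ for
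$f\in H_-$, we find
\[ B_\mu f=\sum_{\beta\in J}(u'_\beta-u_\beta)f_\beta(u_\beta)\,
\frac{e_\beta}{u'_\beta-z}, \]
where $e_\beta$ are the standard row vectors. So $\det(1+B_\mu\Omega_t)$ is the
finite determinant \eqref{eq:fay}.

Next subtract from row $\alpha$ of $S(t;w,\cdot)$ the multiple of row $\beta$
of $S(t;u',\cdot)$ that makes the $\beta$-th component vanish at $z=u$. After
multiplication by $g_\mu^{-1}$ this component lies in $H_-$. The resulting
vector is therefore row $\alpha$ of $S(t+\mu;w,\cdot)$, which proves
\eqref{eq:shift}.

The left side of \eqref{eq:dfay} lies in $Wg_t^{-1}$ and projects to the
constant $-\lim_{z\to\infty}(w-z)S$. By \eqref{eq:fay} this constant is
$-\tpsi^*(t,w)$.
\end{proof}

A limiting case of \eqref{eq:fay} is Sato's formula
\begin{equation}\label{eq:sato}
(\tpsi_W)_{\beta\beta}(t,z)=\tau(t-[z]_\beta)/\tau(t).
\end{equation}

Write $\alpha\preceq\beta$ if $\alpha=\beta$ or $a_{\alpha\beta}\not\equiv0$ as
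a function of $(t,w,z)$. By \eqref{eq:shift} this relation is transitive. Its
equivalence classes can thus be ordered so that every $\Omega_t$ is block
triangular. We call $W$ \emph{irreducible} if there is only one class.

In general, the graphs of the diagonal blocks of $\Omega_0$ are the
subquotients of $W$ along a flag of coordinate subspaces. They are irreducible
points of smaller Grassmannians, which we call the \emph{factors} of $W$. Their
kernels are the diagonal blocks of $S$. By \eqref{eq:tau}, $\tau_W$ is the
product of their tau functions, which depend on disjoint sets of times. Hence
\emph{each rationality property studied below holds for $W$ if and only if it
holds for all its factors}. The blocks of $\Omega_0$ above the diagonal are
unconstrained.

For fixed $\alpha$ and $\tau(t)\neq0$, let $U_t\in\Gr(1)$ be the graph of the
$(\alpha,\alpha)$ entry of $\Omega_t$. It consists of the $\alpha$-th
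components of those elements of $Wg_t^{-1}$ whose other components lie in
$H_-$. Its kernel is $S_{\alpha\alpha}$, and its tau function is the
restriction of $\tau(t+\cdot)/\tau(t)$ to $T_\alpha$.

\begin{lemma}\label{le:const}
\emph{(i)} If $P\in A_W$ and $P_\beta\in\cO$ for all $\beta\ne\alpha$, then
$P_\alpha\in A_{U_t}$.

\emph{(ii)} If $W$ is irreducible, then $A_W\cap\cO^r=\C I$. In particular
$A_W$ has no idempotents other than $0$ and $I$.
\end{lemma}

\begin{proof}
Part (i) holds because multiplication by $\cO$ preserves $H_-$. For (ii),
choose the origin so that no $a_{\alpha\beta}(0;\cdot,\cdot)$ with
$\alpha\neq\beta$ vanishes identically. If $P\in A_W\cap\cO^r$, comparison of
projections gives $\tpsi_WP=P(\infty)\tpsi_W$ at $t=0$. The diagonal entries
show that $P$ is constant. Then $P$ commutes with $\Omega_0$, so
$(P_\alpha-P_\beta)a_{\alpha\beta}=0$.
\end{proof}

\section{The tau function and the stabiliser}
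\label{sec:3}

\subsection{Flows with finitely many zeros}

We shall use Kronecker's criterion: a power series over a field is rational if
and only if its Hankel determinants of large size vanish. The threshold can be
bounded in terms of the degree.

\begin{lemma}\label{le:growth}
Let $0\ne v\in T$, choose a closed complement $T'$ of $\C v$, and write
$t=xv+s$. Suppose that $x\mapsto\tau(xv+s)$ has finitely many zeros for all $s$
in a nonempty open subset of $T'$. Then
\begin{equation}\label{eq:gauss}
\tau=\e^{Q}G,\qquad Q=qx^2+\ell(s)x,\qquad G=\sum_{j=0}^NG_j(s)x^j,
\end{equation}
where $q$ is constant, $\ell$ is continuous and affine, the $G_j$ are entire,
and $G_N\not\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} and Hadamard's theorem, whenever $\tau(xv+s)$ has finitely
many zeros $\xi_i$ we have
\begin{equation}\label{eq:had}
\tau(xv+s)=\mathrm{const}\cdot\e^{qx^2+\ell x}\prod_i(x-\xi_i),
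\end{equation}
with $q$ and $\ell$ depending on $s$. By the theorems of Hurwitz and Baire, the
number of zeros is bounded on a smaller open set. There $\partial_x\log\tau$ is
rational in $x$ of bounded degree. The Hankel determinants of its Taylor
coefficients are meromorphic in $s$, so those of large size vanish identically.
Hence $\partial_x\log\tau$ is a rational function of $x$ with coefficients
meromorphic in $s$. Outside a proper analytic subset of $T'$, then,
\eqref{eq:had} holds with a fixed number $N$ of zeros and with $q,\ell$
meromorphic. Move the origin so that $s=0$ lies outside this subset and
$\tau(0)\ne0$.

Fix a unit vector $e\in T'$, and let $\rho\ge1$ and $0<\sigma\le\rho$. The mean
of $\log|\tau|$ over the torus $|x|=\rho$, $s=\sigma\e^{i\varphi}e$ is at least
$\log|\tau(0)|$. By \eqref{eq:growth}, the mean of $\bigl|\log|\tau|\bigr|$ is
therefore $O(\rho^2)$, uniformly in $e$ and $\sigma$.

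By \eqref{eq:had}, the first two Fourier coefficients of
$\theta\mapsto\log|\tau(\rho\e^{i\theta}v+s)|$ differ from $\rho\ell(s)/2$ and
$\rho^2q(s)/2$ by at most $N/2$. So the means of $|\ell|$ and $|q|$ over the
circle $s=\sigma\e^{i\varphi}e$ are $O(\rho)$ and $O(1)$ respectively. A pole on
a circle would make the mean infinite, so $\ell$ and $q$ are entire on the line
$\C e$. By Cauchy's estimates, $\ell$ is affine and $q$ is constant on it.

Both functions are holomorphic near $s=0$ and $e$ is arbitrary, so $q$ is
constant and $\ell$ is continuous and affine. The entire function $\e^{-Q}\tau$
is then a polynomial of degree $N$ in $x$.
\end{proof}

The property \eqref{eq:gauss} does not depend on $R$. Enlarging $R$ replaces
$T$ by a dense subspace, and by Hurwitz's theorem the bound $N$ on the number
of zeros extends from that subspace to $T$.

\subsection{Stationary flows}

We identify a finitely supported $v\in T$ with the diagonal polynomial matrix
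$\log g_v$, and write $\partial_v$ for the derivative along $v$. The next proof
adapts a known fact about finite matrices: an irreducible matrix is determined
by its principal minors up to diagonal conjugation and finitely many choices
(see \cite{HL,CGGR}).

\begin{theorem}\label{th:stab}
Let $W$ be irreducible and let $v\in T$ be finitely supported. Suppose that
$\partial_v\log\tau$ is a continuous affine function with linear part
$\Lambda_v$, and put $b(z)=\diag(\Lambda_v([z]_\beta))$. Then $v-b-c\in A_W$
for some constant diagonal matrix $c$.
\end{theorem}

\begin{proof}
Choose the origin as in the proof of Lemma \ref{le:const}. Integrating the
hypothesis shows that $\tau(xv)\ne0$ for all $x$, and that
\[ \frac{\tau(xv+\mu)}{\tau(xv)}=\e^{x\Lambda_v(\mu)}\,
\frac{\tau(\mu)}{\tau(0)}. \]
Put $S^x(w,z)=\e^{-xb(w)}S(xv;w,z)\,\e^{xb(z)}$. By \eqref{eq:fay}, all the
determinants $\det(S^x_{\beta\delta}(u'_\beta,u_\delta))_{\beta,\delta\in J}$
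are independent of $x$.

Sets $J$ with one element give $S^x_{\beta\beta}=S^0_{\beta\beta}$. Sets with
two elements then give
\[ S^x_{\alpha\beta}(w,z)\,S^x_{\beta\alpha}(w',z')
  =S^0_{\alpha\beta}(w,z)\,S^0_{\beta\alpha}(w',z')\not\equiv0 \]
for four independent variables. Hence
$S^x_{\alpha\beta}=d_{\alpha\beta}(x)S^0_{\alpha\beta}$, where
$d_{\alpha\beta}$ is holomorphic, $d_{\alpha\beta}(0)=1$ and
$d_{\alpha\beta}d_{\beta\alpha}=1$.

Now take $J=\{\alpha,\beta,\delta\}$ and put
$\theta=d_{\alpha\beta}d_{\beta\delta}d_{\delta\alpha}$. Let $\Pi_\pm$ be the
terms of the determinant at $x=0$ given by the two $3$-cycles. They are nonzero
at generic arguments. The other four terms do not depend on $x$, so
\[ \theta\,\Pi_++\theta^{-1}\Pi_-=\Pi_++\Pi_-. \]
Thus $\theta(x)$ takes at most two values, and $\theta\equiv1$ by continuity.
It follows that $S^x=\Delta(x)S^0\Delta(x)^{-1}$ for a diagonal matrix
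$\Delta(x)$ that does not depend on $w,z$ and has $\Delta(0)=I$.

Differentiating at $x=0$, with $c=\Delta'(0)$, we obtain
\[ S\,\bigl(v(z)-b(z)-c\bigr)=\bigl(\partial_vS+Sv(z)\bigr)-\bigl(b(w)+c\bigr)S. \]
The rows of $\partial_vS+Sv$ lie in $W$, because those of
$S(xv;w,\cdot)g_{xv}$ do. Expand in powers of $w^{-1}$. The rows of the
coefficients of $S$ form a basis of $W^\alg$, and the rows of the coefficients
of the right side lie in $W^\alg$. Hence $v-b-c\in A_W$.
\end{proof}

\subsection{The scalar case}

For a nonzero polynomial $m$, put
\[ \cA_m=\{p\in\C[y] : m\text{ divides }p'\}. \]
This algebra contains $m^2\C[y]$, and its elements take arbitrary values on any
finite set. Its spectrum is a rational curve with bijective normalisation.

The next lemma is a version of the scalar theorems of \cite{W93,Sh}. We need it
with an arbitrary local parameter and with control of the singular points. The
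proof uses Wilson's idea of exchanging $x$ and $z$, in the form of a
factorisation of an operator with constant coefficients (compare \cite{BHY}).

Let $U\in\Gr(1)$ be transverse, and suppose that $\tau_U$ has the form
\eqref{eq:gauss} with $x=t_1$ and $G_N(0)\ne0$. Let $\Lambda$ be the linear
part of $\partial_xQ$, and put
\[ \zeta(z)=z-\Lambda([z])=z+O(z^{-1}). \]
Restrict to $t=(x,0,0,\dots)$, write $G(x)$ for the restriction of $G$, and let
$\psi=\e^{xz}\tpsi$ and $\psi^*=\e^{-xz}\tpsi^*$. By \eqref{eq:sato},
\begin{equation}\label{eq:phi}
G(x)\psi=\e^{x\zeta}\sum_{j=0}^N\phi_j(z)x^j,\qquad
G(x)\psi^*=\e^{-x\zeta}\sum_{j=0}^N\phi^*_j(z)x^j.
\end{equation}
Here $\phi_j$ and $\phi^*_j$ are holomorphic for $R<|z|\le\infty$, and both
equal $G_j(0)$ at $\infty$.

\begin{lemma}\label{le:scalar}
There is a monic polynomial $\chi$ of degree $N$ such that
\begin{equation}\label{eq:chi}
\phi_{N-1}/\phi_N=\mathrm{const}-\chi'(\zeta)/\chi(\zeta)
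\end{equation}
(with $\phi_{-1}=0$), and $\chi(\zeta(z))\ne0$ whenever $|z|>R$ and
$\zeta'(z)\ne0$. Moreover $p(\zeta)\in A_U$ for all $p\in\cA_{\chi^n}$, where
$n$ depends only on $N$.
\end{lemma}

\begin{proof}
Use $\zeta$ as a coordinate near $\infty$, write $\partial=d/d\zeta$, and put
\[ \cD=\sum_j\phi_j\partial^j,\qquad
\cE=\frac{dz}{d\zeta}\sum_j\phi^*_j(-\partial)^j. \]
The $k$-th derivative of $G\psi$ at $x=0$ is $\cD\zeta^k$. It lies in $U$ and
has order $k$, because $G(0)\neq0$. Hence $U^\alg=\cD\,\C[\zeta]$. In the same
way $\cE\zeta^k$ has order $k$.

The bilinear identity $\Res_\infty\psi(x,z)\psi^*(x',z)\,dz=0$ \cite{DJKM}
gives $\Res_\infty(\cD f)(\cE f^*)\,d\zeta=0$ for all polynomials $f,f^*$. So
$\cE^\dagger\cD$ preserves $\C[\zeta]$, where $\dagger$ denotes the formal
adjoint. Its coefficients are therefore polynomials. They also lie in $\cO$, so
they are constant, and evaluation at $\infty$ gives
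\begin{equation}\label{eq:fact}
\cE^\dagger\cD=G(\partial)^2.
\end{equation}
Comparing leading coefficients, we get $\phi_N\phi^*_N=G_N(0)^2\zeta'(z)$.

By \eqref{eq:fact}, the kernel of $\cD$ consists of exponential polynomials in
$\zeta$. Distinct exponentials are linearly independent over $\cK$, so the
kernel has a basis of functions $\e^{\xi_i\zeta}p_i(\zeta)$ with $p_i$
polynomial. Their Wronskian is an exponential times a monic polynomial $\chi$.
Thus the monic operator $\cD_0=\phi_N^{-1}\cD$ has coefficients in
$\chi^{-1}\C[\zeta]$, and \eqref{eq:chi} holds. By \eqref{eq:sato}, the left
side of \eqref{eq:chi} is $\mathrm{const}-N/z+O(z^{-2})$, so $\deg\chi=N$. It
has no pole where $\zeta'\ne0$, since $\phi_N\neq0$ there. This proves the
assertion about the zeros of $\chi$.

The operator $\cF=\cE^\dagger\circ\phi_N$ is the quotient of $G(\partial)^2$ by
$\cD_0$. Its coefficients are thus polynomials divided by a power of $\chi$
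that is bounded in terms of $N$. For $p\in\C[\zeta]$ we have
\[ \cE^\dagger p\,\cD=p\,G(\partial)^2+[\cF,p]\,\cD_0, \]
and $p$ enters the commutator only through its derivatives. If $\chi^n$ divides
$p'$ and $n$ is large, the right side has polynomial coefficients. Then
$p\,\cD f$ is orthogonal to every $\cE f^*$ under the residue pairing.
Subtracting an element of $U^\alg$, we obtain an element of $z^{-1}\cO$ with
the same property. It is zero, since the $\cE f^*$ have all nonnegative orders.
Hence $p\,\cD f\in U^\alg$.
\end{proof}

\section{Rational solutions}
\label{sec:4}

We begin with rationality in a single first time.

\begin{theorem}\label{th:one}
Let $W\in\Gr(r)$ be irreducible, fix $\alpha$, and put $x=x_\alpha$. The
following are equivalent.
\begin{enumerate}
\item[(a)] For all values of the other times, $\tau_W$ either vanishes
identically in $x$ or has finitely many zeros.
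\item[(b)] $(K_1)_{\alpha\alpha}=-\partial_\alpha\log\tau_W$ is a rational
function of $x$.
\item[(c)] $\tau_W=\e^QG$ as in \eqref{eq:gauss}, where $s$ denotes the other
times.
\item[(d)] There are a polynomial $m\ne0$ and a matrix
$\zeta=\diag(\zeta_1,\dots,\zeta_r)\in\cK^r$, with $\zeta_\alpha=z+O(z^{-1})$
and $\zeta_\beta\in\cO$ for $\beta\ne\alpha$, such that $p(\zeta)\in A_W$ for
all $p\in\cA_m$.
\end{enumerate}
The matrix $\zeta$ is unique, and $\zeta_\alpha=z-\Lambda([z]_\alpha)$, where
$\Lambda$ is the linear part of $\partial_xQ$.
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear, and
(a)$\Rightarrow$(c) is Lemma \ref{le:growth}.

(c)$\Rightarrow$(d). Choose the origin so that $\tau(0)G_N(0)\ne0$. Let $t'$
range over the times with $t'^{(\alpha)}=0$. If $\tau(t')G_N(t')\ne0$, Lemma
\ref{le:scalar} applies to $U_{t'}$. The local parameter
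$\zeta_\alpha=z-\Lambda([z]_\alpha)$ does not depend on $t'$, because
$\partial_xQ$ is affine.

The polynomial $\chi$ does not depend on $t'$ either. By \eqref{eq:chi}, its
coefficients are holomorphic in $t'$ off the hypersurface $\tau G_N=0$. They
are bounded, since the roots of $\chi$ avoid a fixed neighbourhood of $\infty$.
By the theorems of Riemann and Liouville they are constant. So, with
$m=\chi^n$, every $p\in\cA_m$ satisfies $p(\zeta_\alpha)\in A_{U_{t'}}$ for all
these $t'$. Enlarge $R$ so that $\zeta_\alpha$ is holomorphic on $|z|\ge R$.

Fix a nonconstant $p\in\cA_m$. Let $v\in T_\alpha$ be the part of
$p(\zeta_\alpha(z))$ with positive powers of $z$. Multiplication by
$\e^{\sigma p(\zeta_\alpha)}$ preserves $U_{t'}$. Multiplication by
$\e^{\sigma(p(\zeta_\alpha)-v)}$ preserves $H_-$, and hence transversality. It
follows that $\sigma\mapsto\tau(t+\sigma v)$ has no zeros for $t$ in a nonempty
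open subset of $T$. By Lemma \ref{le:growth} with $N=0$, the function
$\partial_v\log\tau$ is continuous and affine.

Theorem \ref{th:stab} now gives $P=v-b-c\in A_W$, and $P_\beta\in\cO$ for
$\beta\ne\alpha$. By Lemma \ref{le:const},
\[ P_\alpha-p(\zeta_\alpha)\in A_{U_0}\cap\cO=\C. \]
Adding a scalar, we may assume that $P_\alpha=p(\zeta_\alpha)$. By Lemma
\ref{le:const}(ii), $P$ is the only element of $A_W$ that has this
$\alpha$-th entry and has its other entries in $\cO$. Hence, for
$\beta\ne\alpha$, the map $p\mapsto P_\beta$ is an algebra homomorphism
$\cA_m\to\cO$.

If this homomorphism has a nonzero kernel, its image is $\C$, and it is
evaluation at a point because $\C[y]$ is integral over $\cA_m$. If it is
injective, it extends to $\C(y)\to\cK$, and the image of $y$ lies in $\cO$
because $\cO$ is integrally closed. In both cases $P_\beta=p(\zeta_\beta)$ for
some $\zeta_\beta\in\cO$ independent of $p$. This proves (d). We also record
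that
\begin{equation}\label{eq:star}
p(\zeta_\beta(z))=\mathrm{const}-\Lambda_v([z]_\beta)\qquad(\beta\ne\alpha).
\end{equation}

(d)$\Rightarrow$(b). Let $\tau(t)\ne0$, $U=U_t$ and $y=\zeta_\alpha$. By Lemma
\ref{le:const}(i), $U^\alg$ is stable under $\cA_m$. The $\C[y]$-module
$V=\C[y]U^\alg$ satisfies $m^2V\subseteq U^\alg$, so the orders of its nonzero
elements are bounded below. If $h\in V$ has the least order $-d$, then
$V=h\,\C[y]$ by the division algorithm. We normalise $h=z^{-d}(1+O(z^{-1}))$.

Since $U$ is transverse, $h^{-1}U^\alg$ has codimension $d$ in $\C[y]$ and
contains no nonzero polynomial of degree less than $d$. It contains $m^2\C[y]$.
It is also stable under the idempotents of $\C[y]/(m^2)$, since these lift to
$\cA_m$. So it is defined by $d$ differential conditions $c_i$, each supported
at a single point $\lambda_i$. Consider the linear system
\[ \Bigl\langle c_i,\ \e^{xy}\Bigl(y^d+\sum_{j=1}^d\sigma_j(x)y^{d-j}\Bigr)
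\Bigr\rangle=0\qquad(i=1,\dots,d). \]
After division by $\e^{\lambda_ix}$ its coefficients are polynomials in $x$,
and it is nonsingular at $x=0$. So the $\sigma_j$ are rational. The function
$h\e^{xy}(y^d+\sum\sigma_jy^{d-j})$ has all its Taylor coefficients at $x=0$ in
$U^\alg$, and has the form $\e^{xz}(1+O(z^{-1}))$. By transversality it is the
Baker function of $U$. Therefore
\begin{equation}\label{eq:baker}
\tpsi_U(x,z)=\e^{x(y-z)}\,h\,y^d\Bigl(1+\sum_j\sigma_j(x)y^{-j}\Bigr).
\end{equation}
The coefficient of $z^{-1}$ is rational in $x$, which is (b).

Finally, comparing \eqref{eq:baker} with \eqref{eq:phi} gives
$\zeta_\alpha=z-\Lambda([z]_\alpha)$. If $\zeta$ and $\tilde\zeta$ both satisfy
(d), with polynomials $m$ and $\tilde m$, then $p(\zeta)=p(\tilde\zeta)$ for
all $p\in\cA_{m\tilde m}$ by Lemma \ref{le:const}(ii). Since these polynomials
separate points, $\zeta=\tilde\zeta$.
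\end{proof}

We now impose rationality in all the first times. A \emph{marked curve} is a
reduced connected projective curve $X$ with distinct smooth points
$\infty_1,\dots,\infty_r$, at least one on each component, and a local
parameter $z^{-1}$ at each of them. Laurent expansion embeds the ring of
regular functions on $X\setminus\{\infty_1,\dots,\infty_r\}$ in $\cK^r$. We say
that $W$ \emph{comes from} $X$ if this ring is contained in $A_W$. In the
language of the Krichever correspondence, $W^\alg$ is then the space of
sections of a torsion-free sheaf of rank one \cite{Mu,SW,AB}.

Recall that $X$ is simply connected exactly when the normalisation of each
component is a bijection from $\mathbb{P}^1$ and the incidence graph of
components and singular points is a tree.

\begin{theorem}\label{th:tree}
An irreducible $W\in\Gr(r)$ satisfies the conditions of Theorem \ref{th:one}
for every $\alpha$ if and only if it comes from a simply connected marked
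curve.
\end{theorem}

\begin{proof}
Suppose that $W$ comes from such a curve $X$. Let $X_\alpha$ be the component
through $\infty_\alpha$, and let $y$ be the coordinate on its normalisation
with $y=z+O(z^{-1})$ at $\infty_\alpha$. Since the incidence graph is a tree,
$y$ extends to a continuous map $X\to\mathbb{P}^1$ that is constant on the
other components. Let $m$ vanish to high order at the values of $y$ at the
singular points, and let $p\in\cA_m$. At each singular point, $p(y)$ differs
from a constant by an element of the conductor. So $p(y)$ is regular on
$X\setminus\{\infty_\alpha\}$, and the expansions of $y$ at the marked points
form a matrix $\zeta$ satisfying (d).

Conversely, assume (d) for every $\alpha$, and put $A_n=A_W\cap z^n\cO^r$. Then
$A_0=\C$ by Lemma \ref{le:const}. For large $n$, condition (d) shows that the
leading coefficient gives an isomorphism $A_n/A_{n-1}\cong\C^r$. So the graded
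algebra of $A_W$ has finite codimension in $\C[z]^r$, and is finitely
generated. As in \cite{Mu}, $X=\Proj\bigoplus_nA_n$ is a reduced projective
curve with affine ring $A_W$. Its ample divisor at infinity consists of $r$
reduced points, which are therefore smooth, and $z^{-1}$ is a local parameter
at each of them. It is connected because $A_W$ has no nontrivial idempotents.
Thus $W$ comes from $X$.

Fix $\alpha$. Let $Y$ be the completion of $\operatorname{Spec}\cA_m$ by one
smooth point $\infty$; its normalisation $\mathbb{P}^1\to Y$ is bijective. The
inclusion $\cA_m\to A_W$ in (d) defines a morphism $\rho_\alpha\colon X\to Y$.
The only point over $\infty$ is $\infty_\alpha$, and $\rho_\alpha$ is
unramified there. So $\rho_\alpha$ is birational on the component $X_\alpha$
through $\infty_\alpha$, and constant on every other component. The
normalisation $\mathbb{P}^1\to Y$ factors through $X_\alpha$. Hence
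$\mathbb{P}^1\to X_\alpha$ and $X_\alpha\to Y$ are both bijective.

Suppose that the incidence graph had a cycle through $X_\alpha$. The other
components in the cycle would form a connected set containing two distinct
points of $X_\alpha$. The map $\rho_\alpha$ is constant on this set and
injective on $X_\alpha$, a contradiction. Every component is some $X_\alpha$,
so $X$ is simply connected.
\end{proof}

To single out the polynomial tau functions, we must decide when the factor
$\e^Q$ is trivial.

\begin{lemma}\label{le:flat}
In the situation of Theorem \ref{th:one}, $\Lambda=0$ if and only if
$\zeta_\alpha=z$ and $\zeta_\beta$ is constant for all $\beta\ne\alpha$. In
that case $h(z)=\lim_{x\to\infty}(\tpsi_W)_{\alpha\alpha}$ does not depend on
the times.
\end{lemma}

\begin{proof}
By Theorem \ref{th:one}, $\zeta_\alpha=z$ if and only if $\Lambda$ vanishes on
$T_\alpha$. Assume this, so that $q=0$ and $\ell$ does not depend on
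$t^{(\alpha)}$. Where $G_N\neq0$, the function $S_{\alpha\alpha}$ is rational
in $x$ and has a finite limit as $x\to\infty$. Likewise
\begin{equation}\label{eq:h}
h(t;z)=\e^{-\ell/z}\,\frac{G_N(t-[z]_\alpha)}{G_N(t)}=1-\frac{\ell}{z}+O(z^{-2}).
\end{equation}
By \eqref{eq:dfay}, the limit of $(w-z)S_{\alpha\alpha}$ is $h(t;z)$ times a
function of $w$. It equals $1$ at $w=z$, so
\begin{equation}\label{eq:lim}
\lim_{x\to\infty}(w-z)S_{\alpha\alpha}
=\e^{\ell/w-\ell/z}\,\frac{G_N(t+[w]_\alpha-[z]_\alpha)}{G_N(t)}
=\frac{h(t;z)}{h(t;w)}.
\end{equation}
This gives $h(t+[w]_\alpha;z)=h(t;z)$, so $h$ does not depend on
$t^{(\alpha)}$. Differentiating \eqref{eq:lim} in $z$ at $z=w$ also gives
\begin{equation}\label{eq:logh}
\frac{\partial_zh}{h}=\sum_{k\ge1}z^{-k-1}
\lim_{x\to\infty}\frac{\partial\log\tau}{\partial t^{(\alpha)}_k}.
\end{equation}

Now let $\beta\ne\alpha$ and $\mu=[u']_\beta-[u]_\beta$, with $u,u'$ large. Put
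\[ \kappa(z)=h(t+\mu;z)/h(t;z)=1+\sum_{j\ge1}\kappa_jz^{-j}. \]
By \eqref{eq:shift}, the shift $\mu$ changes $S_{\alpha\alpha}$ by a kernel of
rank at most one in $(w,z)$. This property passes to the limit $x\to\infty$. By
\eqref{eq:lim}, the kernel
\[ \frac{\kappa(z)-\kappa(w)}{w-z}=\sum_{i,j\ge1}\kappa_{i+j-1}w^{-i}z^{-j} \]
therefore has rank at most one. An infinite Hankel matrix of rank at most one
has $\kappa_j=\kappa_1\nu'^{\,j-1}$ for some $\nu'$. Hence
$\kappa=(z-\nu)/(z-\nu')$ for some $\nu,\nu'\in\C$, possibly equal.

By \eqref{eq:logh}, the shift increases the $k$-th limit by
$\nu^k-\nu'^{\,k}$. In particular it increases $\ell$ by $\nu-\nu'$. For
$p\in\cA_m$ and $v=p(z)-p(0)\in T_\alpha$, it increases the affine function
$\partial_v\log\tau$ by $p(\nu)-p(\nu')$. Comparing with \eqref{eq:star}, we
obtain
\[ p(\nu)-p(\nu')=p(\zeta_\beta(u))-p(\zeta_\beta(u'))\qquad(p\in\cA_m). \]
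Elements of $\cA_m$ take arbitrary values on finite sets, so $\nu=\nu'$ if and
only if $\zeta_\beta(u)=\zeta_\beta(u')$. Thus $\ell$ is independent of
$t^{(\beta)}$ if and only if $\zeta_\beta$ is constant. In that case
$\kappa=1$ for all $u,u'$, so $h$ is independent of $t^{(\beta)}$ too.
\end{proof}

Given numbers $\lambda_{\alpha\beta}$ for $\alpha\ne\beta$, consider the lines
\begin{equation}\label{eq:lines}
X_\beta=\{y\in\C^r : y_\alpha=\lambda_{\alpha\beta}
\text{ for all }\alpha\ne\beta\},\qquad X=X_1\cup\dots\cup X_r.
\end{equation}
We use $z=y_\beta$ as the coordinate on $X_\beta$. A function on $X$ then
becomes a diagonal matrix, whose $\beta$-th entry is its restriction to
$X_\beta$.

For $y\in X$, let $\mathcal{C}_y$ be the span of the functionals
$f\mapsto f_\beta^{(k)}(y_\beta)$ on $\C[z]^r$, where $k\ge0$ and
$X_\beta\ni y$. A finite-dimensional space $C\subset\bigoplus_y\mathcal{C}_y$
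is \emph{homogeneous on $X$} if $C=\bigoplus_y(C\cap\mathcal{C}_y)$. Let
$V_C\subseteq\C[z]^r$ be its annihilator. If $\dim C=rd$, the closure of
$z^{-d}V_C$ is a point of $\Gr(r)$, denoted $(C,z^d)^*$ in \cite{Ta}.

\begin{theorem}\label{th:lines}
For irreducible $W\in\Gr(r)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The diagonal entries of $\tpsi_W(t,z)$ are rational functions of
$x_1,\dots,x_r$.
\item[(b)] For some $\eta\in\Gamma_-(r)$, the function $\tau_{W\eta}$ is a
polynomial in $x_1,\dots,x_r$.
\item[(c)] For some $\eta\in\Gamma_-(r)$ we have $W\eta=(C,z^d)^*$, where $C$
is homogeneous on a connected union of lines \eqref{eq:lines}.
\end{enumerate}
In (b) one can choose $\eta$ so that, for every $\alpha$, the leading
coefficient in $x_\alpha$ does not involve $t^{(\alpha)}$, and
$(\tpsi_{W\eta})_{\alpha\alpha}\to1$ as $x_\alpha\to\infty$.
\end{theorem}

\begin{proof}
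(a)$\Rightarrow$(b). Fix $\alpha$ and the times other than $x_\alpha$. The
degree of $(\tpsi_W)_{\alpha\alpha}$ in $x_\alpha$ has a common bound for
uncountably many $z$. Kronecker's criterion, applied over the field $\cK$, then
shows that the coefficient $(K_1)_{\alpha\alpha}$ of $z^{-1}$ is rational in
$x_\alpha$. So Theorem \ref{th:one} applies.

By \eqref{eq:sato}, $(\tpsi_W)_{\beta\beta}$ is
$\e^{-x_\alpha\Lambda([z]_\beta)}$ times a rational function of $x_\alpha$, for
every $\beta$. Hence $\Lambda=0$. Let $h_\alpha(z)$ be the limit given by Lemma
\ref{le:flat}, and put $\eta=\diag(h_1,\dots,h_r)^{-1}$. For $W\eta$ all these
limits equal $1$. By \eqref{eq:h}, this means that $\ell=0$ and that $G_N$ does
not involve $t^{(\alpha)}$. Thus $\tau_{W\eta}$ is a polynomial of bounded
degree in each $x_\alpha$, which proves (b) and the last assertion.

(b)$\Rightarrow$(a) follows from \eqref{eq:sato}.

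(c)$\Rightarrow$(a). Let $m$ vanish to high order at the coordinates of the
points supporting $C$, and let $p\in\cA_m$. Multiplication by the function
$p(y_\alpha)$ on $X$ acts on each $C\cap\mathcal{C}_y$ as a scalar, so it
preserves $V_C$. Hence condition (d) of Theorem \ref{th:one} holds with
$\zeta=y_\alpha$. Its $\alpha$-th entry is $z$ and its other entries are
constant, so $\Lambda=0$ by Lemma \ref{le:flat}. This holds for every $\alpha$,
and (a) follows from \eqref{eq:sato}.

(b)$\Rightarrow$(c). We have $\Lambda=0$ for every $\alpha$. By Lemma
\ref{le:flat}, the matrix $\zeta$ attached to $\alpha$ has entries $z$ and
constants $\lambda_{\alpha\beta}$. These constants define lines
\eqref{eq:lines}, and $\zeta$ is the coordinate function $y_\alpha$ on $X$.
Choose one polynomial $m$ that serves for all $\alpha$ and vanishes at all the
$\lambda_{\alpha\beta}$. Then
\begin{equation}\label{eq:ring}
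p(y_\alpha)\in A_W\qquad(p\in\cA_m,\ \alpha=1,\dots,r).
\end{equation}

We first show that $X$ is connected. If $X_\beta\cap X_\delta=\emptyset$, then
$\lambda_{\alpha\beta}\ne\lambda_{\alpha\delta}$ for some
$\alpha\ne\beta,\delta$. So some element $f_{\beta\delta}$ of the form
\eqref{eq:ring} equals $1$ on $X_\beta$ and $0$ on $X_\delta$. Suppose that the
lines split into nonempty families $J$ and $J'$ with disjoint unions. Then
\[ \prod_{\beta\in J}\Bigl(1-\prod_{\delta\in J'}f_{\beta\delta}\Bigr)\in A_W \]
equals $0$ on the first family and $1$ on the second, contrary to Lemma
\ref{le:const}(ii).

Next let $V_\alpha$ be the $\C[z]$-module generated by the $\alpha$-th
components of $W^\alg$. For $p\in m^2\C[y]$, the matrix $p(y_\alpha)$ vanishes
outside its $\alpha$-th entry. Hence
\[ \bigoplus_\alpha m^2V_\alpha\subseteq W^\alg\subseteq\bigoplus_\alpha V_\alpha. \]
The orders in $V_\alpha$ are therefore bounded below, and $V_\alpha$ is
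generated by an element of least order. Choose $\eta\in\Gamma_-(r)$ that turns
these generators into powers of $z$. For large $d$, the space
$V=z^dW^\alg\eta$ lies between $M\C[z]^r$ and $\C[z]^r$ for some polynomial
$M\neq0$, which we may take divisible by $m$. Thus $V=V_C$, and $\dim C=rd$
because $W$ has index zero.

It remains to prove homogeneity. The quotient $\C[z]^r/M\C[z]^r$ is a direct
sum of local pieces indexed by pairs $(\beta,\lambda)$ with $M(\lambda)=0$.
Each pair is a point of $X_\beta$. Given such a point $y^0$, choose
$p_\alpha\in\cA_m$ equal to $1$ to high order at $y^0_\alpha$, and equal to $0$
to high order at the other roots of $M$. The element
$\prod_\alpha p_\alpha(y_\alpha)$ of $A_W$ acts on the quotient as the
projection onto the pieces located at $y^0$. So $V/M\C[z]^r$ is the direct sum
of its parts at the points of $X$, and $C$ is homogeneous on $X$.
\end{proof}

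The points in \cite[Theorem 2]{Ta} are obtained, up to $\Gamma_-(r)$, by taking
all $\lambda_{\alpha\beta}=\lambda$ and
$C\subset\mathcal{C}_{(\lambda,\dots,\lambda)}$. If such a point is reducible,
the diagonal blocks of the matrices \eqref{eq:ring} stabilise its factors, and
the argument for (c)$\Rightarrow$(a) applies to each of them.

We close this section with three examples. In the first two we set the higher
times to zero and use the formula of \cite[Sect.~3.2]{Ta}. Up to an exponential
factor, the tau function of $V_C\diag(z^{-d_1},\dots,z^{-d_r})$ is the
determinant of the pairings of a basis of $C$ with the vectors
$z^j\e^{x_\beta z}e_\beta$, for $0\le j<d_\beta$.

First take $r=3$ and the lines $\{(z,0,0)\}$, $\{(0,z,0)\}$, $\{(0,1,z)\}$,
which form a chain. Impose the conditions
\[ f_1'(0)+f_2(0)=f_2'(0)+f_1(0)=0,\qquad f_2'(1)+f_3(0)=f_3'(0)+f_2(1)=0, \]
with $(d_1,d_2,d_3)=(1,2,1)$. The determinant is
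\[ \e^{x_2}\,\bigl(x_1x_2^2x_3-x_1x_2-x_2x_3+x_1-x_3+1\bigr). \]
The polynomial is irreducible, so $W$ is irreducible. The three lines have no
common point, and this solution is not covered by \cite[Theorem 2]{Ta}.

Next take $r=2$ and $d_1=d_2=2$, and impose
\[ f_1'(\lambda)+f_2(\lambda)=f_2'(\lambda)+f_1(\lambda)=0
\qquad\text{for }\lambda=0\text{ and }\lambda=1. \]
These are one-point conditions in the sense of \cite{Ta}, but the two
components now meet twice. The determinant contains $\e^{2x_1}$ and
$\e^{2x_2}$ with coefficients $\pm1$, so it has infinitely many zeros in $x_1$.
Thus Tacchella's theorem does not extend to arbitrary finite support.

Finally, a component may carry several marked points. For $R>1$, let $W^\alg$
consist of the pairs $(f(z),z^{-1}f(z^{-1}))$ with $f\in\C[y,y^{-1}]$. Then
$(\tpsi_W)_{11}=\exp\sum_kt^{(2)}_kz^{-k}$, and symmetrically for the second
entry, so
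\[ \tau_W=\exp\Bigl(-\sum_kk\,t^{(1)}_kt^{(2)}_k\Bigr). \]
This point satisfies the conditions of Theorem \ref{th:tree}, with
$\zeta=\diag(z,z^{-1})$ for $\alpha=1$, but not those of Theorem
\ref{th:lines}. Adding unibranch singularities to the curve produces rational
solutions on this nonzero background. Curves of this kind, with two cusps and
two marked points, occur as spectral curves of the rogue waves of the AKNS
hierarchy \cite{SMGL}.

\section{Relationship with Calogero--Moser systems}
\label{sec:5}

Let $W$ satisfy the conditions of Theorem \ref{th:lines}, with the
normalisation described there. Freeze the times $t^{(\beta)}$,
$\beta\ne\alpha$, at generic values. Then $\tau_W$ is a scalar tau function
that is polynomial in $x_\alpha$ with constant leading coefficient. By
\cite{Sh,W98} it is proportional to
\[ \det\Bigl(Z_\alpha+\sum_{k\ge1}k\,t^{(\alpha)}_kY_\alpha^{k-1}\Bigr) \]
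for a Calogero--Moser pair of matrices $(Z_\alpha,Y_\alpha)$. So one tau
function describes $r$ Calogero--Moser systems, one for each component.

Comparison with \eqref{eq:chi} gives $\chi(z)=\det(z-Y_\alpha)$. The
independence of $\chi$ from the frozen times, established in the proof of
Theorem \ref{th:one}, thus says that the flows of the other components preserve
the integrals of the $\alpha$-th system. Theorem \ref{th:lines} describes all
the ways in which the $r$ systems can be coupled.

Our results concern the tau function and the diagonal entries of the Baker
function, as does \cite[Theorem 2]{Ta}; the off-diagonal entries may contain
exponentials. Rationality along the matrix KP flows alone, which underlies the
spin Calogero--Moser correspondence \cite{BN,W09}, is a different condition and
is not classified here.

\end{document}
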